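\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{setspace}
\usepackage[round]{natbib}

\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\allowdisplaybreaks

\begin{document}
\onehalfspacing

\title{\bf Multiple Equilibria and Cycles in Social Learning about a Changing State}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Agents on a network track a changing Gaussian state using private signals and their neighbors' latest estimates. It has been open whether this model always has a unique steady state, and whether learning always converges. We answer both questions in the negative. For every nonzero persistence and every signal precision, there are connected undirected networks of equally informed agents with exponentially many stable equilibria, and others with a stable cycle of any given period. In directed networks, the choice of equilibrium can decide whether almost everyone aggregates information nearly perfectly. In undirected networks of equally informed agents, no one does so in any equilibrium.
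\end{abstract}
\newpage

\section{Introduction}

People who must keep up with changing wages, prices, or technologies rely on the recent judgments of those around them. \citet{FST} and \citet{DGH} developed a network model of this activity. A hidden state moves over time, and each agent estimates it by optimally combining a private signal with her neighbors' previous estimates. In a steady state, agents average their observations with constant weights, as in \citet{DeGroot}, but the weights are determined in equilibrium. The model's predictions about influence and welfare rest on those weights.

There are good reasons to expect the network to pin the weights down. A single agent runs a Kalman filter, whose error variance converges to a unique limit. \citet[Theorem 8]{FST} prove the same for the complete network, and name general networks as their long-term goal. \citet{DGH} prove that an equilibrium exists in every network and that it is unique in a class of highly symmetric ones. They leave uniqueness in general as an open question. To our knowledge, both uniqueness and convergence have remained unresolved.

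A mechanism found by \citet{CKZ} in ratings-guided markets points the other way. When a changing quality is summarized by a coarse record, the meaning of the record depends on the attention that went into producing it. Attention, in turn, depends on what the record means. This feedback makes the return to attention non-monotone, and two identical groups can then settle at different points of the same curve. An agent's estimate in a network is also a coarse record: it does not show how much of it is news and how much is recycled opinion.

This paper uses that idea to settle both questions. For every nonzero persistence of the state and every signal precision, there are networks with exponentially many stable equilibria (Theorem \ref{thm:multiple}) and networks with a stable cycle of any prescribed period (Theorem \ref{thm:cycles}). The networks are connected and undirected, everyone remembers her own last estimate, and all signals are equally precise. When signals are precise enough, the cycle is reached from the natural initial condition, in which agents begin with only their private signals.

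The mechanism runs through the \emph{freshness} of an estimate, meaning how little it is exposed to the error that all agents inherit from the past. An agent with many neighbors relies heavily on them, which makes her estimate stale. If her neighbors differ in freshness, she can compare them and subtract part of the inherited error. The comparison works whether a group is fresher or staler than her other sources. Her own freshness is therefore U-shaped in that of the group she observes.

Now let two identically placed groups observe each other and a background population. Suppose group 2 is stale. Group 1 then uses it to filter out old information, and becomes about as fresh as the background. This makes group 1 nearly useless for comparison, so group 2 all but ignores it and remains stale. Exchanging the groups gives a second equilibrium. If both groups instead start out equally fresh, they turn stale together and then fresh together, and the cycle repeats.

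Multiplicity can have large consequences. In a directed network, almost all agents may learn the previous state nearly perfectly in one stable equilibrium and far from perfectly in another (Theorem \ref{thm:welfare}). One-way links are essential for this. With equally precise signals, every agent in every undirected network has an aggregation error above an explicit positive constant (Theorem \ref{thm:floor}). \citet{DGH} obtain a constant lower bound for their highly symmetric networks. For general networks, their bound rules out the accuracy attainable with diverse signals but allows errors to vanish.

Our construction follows the recipe of \citet{CKZ}: isolate a non-monotone informational effect, assign two of its points to identical groups, and choose a size parameter that supports the assignment. Their effect works through the attention a group receives, whereas ours works through the attention it pays. Comparing heterogeneous neighbors to remove old information is the central idea of \citet{DGH}, who obtain heterogeneity from signal precisions; see also \citet{ER} on negative weights in rational learning. Here the heterogeneity is produced by the equilibrium itself. Our main technical step is to reduce the evolution of the whole covariance matrix to a quadratic map, with error bounds that do not depend on the number of agents.

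Other work on learning in a changing world considers discrete actions \citep{MOS,LPV}. \citet{MT} study the same updating rule as we do with a fixed state and no new signals, where error variances decrease and so must converge. Related covariance recursions arise in distributed Kalman filtering; \citet{Rego}, for example, checks convergence by simulation in the absence of a general proof.

\section{Model}

We use the model of \citet{DGH} with one period of memory and equally precise signals.

\paragraph{Players.} There is a finite set $N$ of agents. Agent $i$ observes a nonempty set $N_i\subseteq N$ of neighbors, which may include herself. The network is \emph{undirected} if $j\in N_i$ implies $i\in N_j$.

\paragraph{State and Signals.} The state follows $\theta_t=\rho\theta_{t-1}+\nu_t$, where $0<|\rho|\le1$ and $\nu_t\sim\mathcal N(0,1)$. At date $t$, agent $i$ receives the signal $\theta_t+\eta_{i,t}$, where $\eta_{i,t}\sim\mathcal N(0,\sigma^2)$ and $\sigma>0$. All shocks are independent.

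\paragraph{Estimates.} Agent $i$'s estimate $a_{i,t}$ combines her signal with the forecasts $\rho a_{j,t-1}$, $j\in N_i$. Her weights sum to one and minimize the variance of her error $e_{i,t}:=a_{i,t}-\theta_t$.\footnote{This is the baseline, diffuse-prior specification of \citet{DGH}, in which each position is occupied by a succession of short-lived agents. If $\rho=1$ and $i\in N_i$ for all $i$, it is the best-response model of \citet{FST}. Neither paper's formula for the optimal weights restricts their signs.}

Let the positive definite matrix $V$ be the covariance matrix of the errors at date $t-1$. Agent $i$ first chooses the vector $q_i$, supported on $N_i$ and summing to one, that minimizes $q_i^\top Vq_i$. Put $r_{i,t}:=\sum_jq_{ij}e_{j,t-1}$. The minimized value $\kappa_i:=\Var(r_{i,t})$ is her \emph{aggregation error}, and the first-order condition is
\begin{equation}\label{eq:foc}
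\Cov(r_{i,t},e_{j,t-1})=(Vq_i)_j=\kappa_i\qquad\text{for all }j\in N_i.
\end{equation}
She then puts weight $b(\kappa_i)$ on this social estimate and $w(\kappa_i)$ on her signal, where
\[
b(\kappa):=\frac{\sigma^2}{\sigma^2+1+\rho^2\kappa},\qquad w(\kappa):=1-b(\kappa).
\]
Thus
\begin{equation}\label{eq:error}
e_{i,t}=w(\kappa_i)\eta_{i,t}+b(\kappa_i)(\rho r_{i,t}-\nu_t).
\end{equation}
Her loss is $\Var(e_{i,t})=\sigma^2w(\kappa_i)$, which is less than $\sigma^2$ and strictly increasing in $\kappa_i$. The covariance matrix at date $t$ is $\Phi(V)$, where
\begin{equation}\label{eq:phi}
\Phi(V)_{ii'}=b(\kappa_i)b(\kappa_{i'})\bigl(1+\rho^2q_i^\top Vq_{i'}\bigr)+\sigma^2w(\kappa_i)^2\,1_{\{i=i'\}}.
\end{equation}

\paragraph{Solution Concept.} We study the long-run behavior of $\Phi$.
\begin{itemize}
\item \textbf{Equilibrium}: a fixed point of $\Phi$. This is a stationary linear equilibrium in \citet{DGH} and a steady state in \citet{FST}.
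\item \textbf{Cycle}: a sequence $V^1,\dots,V^k$ with $\Phi(V^t)=V^{t+1}$, where indices are read modulo $k$. It has \emph{period} $k$ if these matrices are distinct.
\item \textbf{Stability}: a cycle, or an equilibrium if $k=1$, is \emph{stable} if there are $C$ and $\gamma\in(0,1)$ such that $\|\Phi^{kt}(V)-V^1\|\le C\gamma^t\|V-V^1\|$ for all $t\ge 0$ and all $V$ near $V^1$.
\end{itemize}
An equilibrium is \emph{discriminatory} if some automorphism of the network maps an agent to one with a different loss.

\section{Equilibrium Characterization}

\subsection{Non-discriminatory Equilibrium}

By \eqref{eq:phi}, the image of $\Phi$ lies in the compact convex set
\[
\mathcal V:=\{V: V\succeq\sigma^2w(0)^2I,\ V_{ii}\le\sigma^2\text{ for all }i\}.
\]
\citet{DGH} obtain an equilibrium from Brouwer's theorem. Applied to the matrices in $\mathcal V$ that are invariant under all automorphisms, the same argument gives a non-discriminatory equilibrium. There is no other equilibrium if persistence is weak relative to the size of neighborhoods.

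\begin{prop}\label{prop:unique}
For each $\sigma$ and $\bar d$, there is $\bar\rho>0$ with the following property. If $|\rho|\le\bar\rho$ and $|N_i|\le\bar d$ for all $i$, then the equilibrium is unique, and $\Phi^t(V)$ converges to it for every $V$.
\end{prop}
\begin{proof}
Each of $\kappa_i$, $\kappa_{i'}$, and $q_i^\top Vq_{i'}$ is a smooth function, independent of $\rho$, of the principal submatrix of $V$ on $N_i\cup N_{i'}$. For $V\in\mathcal V$, this submatrix lies in a compact convex set of positive definite matrices of size at most $2\bar d$. Up to relabeling, there are finitely many such functions. They are therefore bounded and Lipschitz in the largest-entry norm, with constants that depend only on $\sigma$ and $\bar d$. They enter \eqref{eq:phi} only after multiplication by $\rho^2$. Hence $\Phi$ has Lipschitz constant $O(\rho^2)$ on $\mathcal V$ and is a contraction for small $|\rho|$.
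\end{proof}

A construction that works for every $\rho$ must therefore use large neighborhoods.

\subsection{Freshness and Attention}

We consider networks whose neighborhoods are large and nearly disjoint. Fix a finite set of \emph{types} and a nonnegative matrix $A=(A_{\ell m})$, indexed by types, with positive row sums $d_\ell$.

\begin{defi}
A network whose agents are assigned types is an \emph{$(A,n)$-network} if
\begin{enumerate}
\item[(i)] the number of type-$m$ neighbors of each type-$\ell$ agent is within $3$ of $nA_{\ell m}$, and
\item[(ii)] $|N_i\cap N_{i'}|\le2$ whenever $i\ne i'$.
\end{enumerate}
\end{defi}

We describe a covariance matrix by a tuple $X=(v,s,z,R)$, consisting of two scalars, a vector, and a symmetric matrix:
\begin{equation}\label{eq:coordinates}
V(X):=v\one\one^\top+sI+\frac sn\bigl(R-z\one^\top-\one z^\top\bigr).
\end{equation}
Here $v$ is the variance of the error that everyone shares, and $s$ is the idiosyncratic variance. The \emph{freshness} $z_j$ lowers agent $j$'s covariance with everyone, and $R$ is a remainder. The description is not unique, but this causes no difficulty. Vectors carry the maximum norm, and we set
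\[
\|R\|:=\max\Bigl\{\max_{j\ne j'}|R_{jj'}|,\ \frac1n\max_j|R_{jj}|\Bigr\},\qquad
\|X\|:=\max\{|v|,|s|,\|z\|,\|R\|\}.
\]
The mean and the dispersion of freshness among $i$'s neighbors are
\[
\bar z_i:=\frac1{|N_i|}\sum_{j\in N_i}z_j,\qquad S_i:=\frac1n\sum_{j\in N_i}(z_j-\bar z_i)^2.
\]
Given $(v,s)$, write $b=b(v)$ and $w=w(v)$, and define
\begin{equation}\label{eq:scalars}
v^+:=g(v):=b^2(1+\rho^2v),\qquad s^+:=\sigma^2w^2,\qquad\lambda:=\rho^2b^2s/s^+.
\end{equation}

The next lemma expresses $\Phi$ in these coordinates. We allow $X$ to be complex, because bounds on a complex domain will later give us bounds on derivatives.

\begin{lem}\label{lem:step}
Fix $A$, a compact set $\mathcal C\subset[0,\infty)\times(0,\infty)$, and a bound on $\|z\|$. Consider an $(A,n)$-network with $n$ large, and complex $X$ with $(v,s)$ close to $\mathcal C$ and $\|R\|$ small. There is a holomorphic map $\Psi(X)=(v^+,s^+,z^+,R^+)$, real for real $X$, such that $\Phi(V(X))=V(\Psi(X))$ whenever $X$ is real and $V(X)$ is positive definite. For $j\in N_i$ and $i'\ne i$,
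\begin{align}
nq_{ij}&=n/|N_i|+z_j-\bar z_i+O(\|R\|),\label{eq:q}\\
n(\kappa_i-v)/s&=n/|N_i|-2\bar z_i-S_i+O(\|R\|),\label{eq:kappa}\\
z_i^+&=\lambda\bigl[(1-2w)\bar z_i+wn/|N_i|+bS_i\bigr]+O(\|R\|),\label{eq:z}\\
R^+_{ii'}&=\lambda\sum_{j\ne j'}q_{ij}q_{i'j'}R_{jj'}+O(1/n),\qquad R^+_{ii}=O(1).\label{eq:R}
\end{align}
All thresholds and constants depend only on $\rho$, $\sigma$, and the data fixed above.
\end{lem}
\begin{proof}
By \eqref{eq:coordinates}, condition \eqref{eq:foc} says that $nq_{ij}+(Rq_i)_j-z_j$ is constant over $j\in N_i$. Together with $\sum_jq_{ij}=1$, this is equivalent to
\[
nq_{ij}=\frac n{|N_i|}+z_j-\bar z_i-(Rq_i)_j+\frac1{|N_i|}\sum_{j'\in N_i}(Rq_i)_{j'}\qquad(j\in N_i).
\]
As a linear function of $nq_i$, the last two terms have operator norm at most $2(1+|N_i|/n)\|R\|$. For small $\|R\|$, the Neumann series gives a unique solution, which is holomorphic in $X$ and satisfies \eqref{eq:q}. We use this solution to define $q_i$, $\kappa_i=q_i^\top V(X)q_i$, and the right-hand side of \eqref{eq:phi} throughout the complex domain.

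Since $q_{ij}=O(1/n)$, we have $q_i^\top Rq_{i'}=O(\|R\|)$ for all $i$ and $i'$. Moreover, \eqref{eq:q} gives
\[
q_i^\top z=\bar z_i+S_i+O(\|R\|),\qquad nq_i^\top q_i=n/|N_i|+S_i+O(\|R\|).
\]
By \eqref{eq:coordinates},
\[
q_i^\top V(X)q_{i'}=v+\frac sn\bigl(nq_i^\top q_{i'}+q_i^\top Rq_{i'}-q_i^\top z-q_{i'}^\top z\bigr).
\]
Taking $i'=i$ proves \eqref{eq:kappa}. Now define
\begin{equation}\label{eq:zdef}
z_i^+:=\lambda\bigl[q_i^\top z+wn(\kappa_i-v)/s\bigr].
\end{equation}
Substituting the preceding estimates proves \eqref{eq:z}.

Define $R^+$ as the unique matrix for which $V(v^+,s^+,z^+,R^+)$ equals the right-hand side of \eqref{eq:phi}. Since $b'(v)(1+\rho^2v)=-\rho^2bw$, Taylor's theorem shows that for $i\ne i'$ this right-hand side is
\[
v^++\frac{s^+}n\bigl(\lambda nq_i^\top q_{i'}+\lambda q_i^\top Rq_{i'}-z_i^+-z_{i'}^+\bigr)+O(n^{-2}).
\]
Agents $i$ and $i'$ share at most two neighbors. Hence $nq_i^\top q_{i'}$ and $\sum_jq_{ij}q_{i'j}R_{jj}$ are both $O(1/n)$, which proves the first part of \eqref{eq:R}. For $i=i'$, the right-hand side of \eqref{eq:phi} is $v^++s^++O(1/n)$, which proves the second part.
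\end{proof}

The two terms of \eqref{eq:zdef} represent two forces. The first is an \emph{informational effect}: an agent shifts attention toward her fresher neighbors and inherits their freshness. The second is a \emph{reliance effect}: better social information leads her to use her own signal less, which makes her staler. Dispersion among her neighbors adds $S_i$ through the first effect and subtracts only $wS_i$ through the second. The net gain $bS_i$ is quadratic in her neighbors' freshness. It is the source of the non-monotonicity that we use below.

\subsection{Stability}

Lemma \ref{lem:step} suggests a reduced system with one coordinate for each type. We now give a condition under which its cycles correspond to stable cycles of a finite network.

For $v\ge0$, we have $|g'(v)|=\rho^2b^2|1-2w|\le b(0)^2<1$. Hence $(v,s)$ converges under \eqref{eq:scalars} to a unique limit $(v_*,s_*)$, both of whose coordinates are positive. Stars denote values at this point. In particular, $\lambda_*=\rho^2b_*^2\in(0,1)$.

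Let $\zeta_\ell$ be the freshness of type $\ell$, and put $\bar\zeta_\ell:=\sum_mA_{\ell m}\zeta_m/d_\ell$. The counterparts of \eqref{eq:z} and \eqref{eq:q} are
\begin{align*}
F_\ell(\zeta;v,s)&:=\lambda\Bigl[(1-2w)\bar\zeta_\ell+\frac w{d_\ell}+b\sum_mA_{\ell m}(\zeta_m-\bar\zeta_\ell)^2\Bigr],\\
Q_{\ell m}(\zeta)&:=A_{\ell m}\Bigl(\frac1{d_\ell}+\zeta_m-\bar\zeta_\ell\Bigr).
\end{align*}
Thus $Q_{\ell m}$ is the total attention that a type-$\ell$ agent pays to type $m$. Write $F(\zeta)=F(\zeta;v_*,s_*)$. Its Jacobian is
\[
J_{\ell m}(\zeta)=\lambda_*A_{\ell m}\Bigl[\frac{1-2w_*}{d_\ell}+2b_*(\zeta_m-\bar\zeta_\ell)\Bigr].
\]
Absolute values of matrices are taken entry by entry.

\begin{defi}
A cycle $\zeta^1,\dots,\zeta^k$ of $F$ is \emph{robust} if both
\[
|J(\zeta^k)|\cdots|J(\zeta^1)|\qquad\text{and}\qquad\lambda_*^{k/2}\,|Q(\zeta^k)|\cdots|Q(\zeta^1)|
\]
have spectral radius less than one.
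\end{defi}

We also read $\zeta^t$ as a vector indexed by agents, and set $\hat X^t:=(v_*,s_*,\zeta^t,0)$.

\begin{prop}\label{prop:lift}
Let $\zeta^1,\dots,\zeta^k$ be a robust cycle. There is $\delta>0$ such that, for all large $n$, every $(A,n)$-network has a stable cycle $V^t=V(X^t)$, $t=1,\dots,k$, with the following properties.
\begin{enumerate}
\item[(a)] $\|X^t-\hat X^t\|=O(1/n)$.
\item[(b)] If $X$ is real, $\|X-\hat X^1\|\le\delta$, and $V(X)$ is positive definite, then $\Phi^{kt}(V(X))\to V^1$.
\item[(c)] Each $V^t$ is invariant under the automorphisms that preserve types.
\end{enumerate}
The constant in (a) and the threshold for $n$ do not depend on the network.
\end{prop}
\begin{proof}
\emph{Step 1: One period.} For complex $X$ near $\hat X^t$, collect the following deviations in a vector $\xi$:
\begin{gather*}
\xi^v=|v-v_*|,\qquad\xi^s=|s-s_*|,\qquad\xi^d=\max_j|R_{jj}|/n,\\
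\xi^R_{\ell m}=\max\{|R_{jj'}|:j\ne j'\text{ have types }\ell,m\},\qquad
\xi^z_\ell=\max\{|z_j-\zeta^t_\ell|:j\text{ has type }\ell\}.
\end{gather*}
Empty maxima are zero. The dimension of $\xi$ depends only on $A$, and $\|\xi\|=\|X-\hat X^t\|$. Let $\xi^+$ collect the deviations of $\Psi(X)$ from $\hat X^{t+1}$.

Take an agent $i$ of type $\ell$. By \eqref{eq:q}, the sum of $|q_{ij}|$ over her type-$m$ neighbors is $|Q_{\ell m}(\zeta^t)|+O(\|\xi\|+1/n)$. At $\hat X^t$, the main term of \eqref{eq:z} equals $\zeta_\ell^{t+1}+O(1/n)$, and its derivative with respect to $z_j$, $j\in N_i$, is
\[
\lambda_*\bigl[(1-2w_*)/|N_i|+2b_*(z_j-\bar z_i)/n\bigr].
\]
Over her type-$m$ neighbors, the absolute values of these derivatives sum to $|J_{\ell m}(\zeta^t)|+O(1/n)$. The second-order part in $z$ is $O(\|\xi\|^2)$. Lemma \ref{lem:step} therefore gives the following inequalities, each up to an additive term $O(\|\xi\|^2+1/n)$:
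\begin{align*}
(\xi^+)^v&\le|g'(v_*)|\,\xi^v,\qquad(\xi^+)^s\le C\xi^v,\qquad(\xi^+)^d\le0,\\
(\xi^+)^R&\le\lambda_*|Q(\zeta^t)|\,\xi^R\,|Q(\zeta^t)|^\top,\\
(\xi^+)^z&\le|J(\zeta^t)|\,\xi^z+C\Bigl(\xi^v+\xi^s+\xi^d+\sum_{\ell,m}\xi^R_{\ell m}\Bigr)\one.
\end{align*}
In short, $\xi^+\le M_t\xi+O(\|\xi\|^2+1/n)$, where $M_t$ is nonnegative, block triangular, and independent of $n$ and of the network. Its diagonal blocks are $|g'(v_*)|$, $0$, $0$, $\lambda_*|Q(\zeta^t)|\otimes|Q(\zeta^t)|$, and $|J(\zeta^t)|$. By robustness, $M_k\cdots M_1$ has spectral radius less than one.

\emph{Step 2: Contraction.} Choose a multiple $T$ of $k$ such that $M_T\cdots M_1$ has operator norm at most $1/8$. For $X$ near $\hat X^1$ and $n$ large, iterating Step 1 gives
\begin{align}
\|\Psi^t(X)-\hat X^{t+1}\|&\le C\bigl(\|X-\hat X^1\|+1/n\bigr)\qquad(t\le T),\label{eq:finite}\\
\|\Psi^T(X)-\hat X^1\|&\le\tfrac18\|X-\hat X^1\|+C\bigl(\|X-\hat X^1\|^2+1/n\bigr).\notag
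\end{align}
The first bound keeps the iterates in the domain of Lemma \ref{lem:step}. Choose $\delta$ small and then $n$ large. By the second bound, $\Psi^T$ maps the open complex ball of radius $4\delta$ around $\hat X^1$ into the closed ball $\mathcal B$ of radius $\delta$.

Let $X\in\mathcal B$ and $\|Y\|=1$. The function $\omega\mapsto\Psi^T(X+\omega Y)-\hat X^1$ is holomorphic and bounded by $\delta$ for $|\omega|<3\delta$. By Cauchy's estimate, its derivative at zero has norm at most $1/3$. Since $\mathcal B$ is convex, $\Psi^T$ is a contraction of $\mathcal B$ with modulus $1/3$.\footnote{Obtaining a contraction from a holomorphic map that sends a domain strictly inside itself is a classical device; see \citet{EH}.}

Let $X^1$ be its fixed point. It is real, because $\Psi$ preserves real points, and
\[
\|X^1-\hat X^1\|\le\tfrac32\|\Psi^T(\hat X^1)-\hat X^1\|=O(1/n).
\]
By \eqref{eq:finite}, $\Psi^k(X^1)$ also lies in $\mathcal B$. It is fixed by $\Psi^T$, so it equals $X^1$. Setting $X^t:=\Psi^{t-1}(X^1)$ gives (a).

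\emph{Step 3: Return to covariances.} Let $X'$ be $\hat X^1$ with its remainder replaced by $\frac{s_*}{nv_*}\zeta^1(\zeta^1)^\top$. Then $X'\in\mathcal B$ for large $n$, and
\[
V(X')=v_*\Bigl(\one-\frac{s_*}{nv_*}\zeta^1\Bigr)\Bigl(\one-\frac{s_*}{nv_*}\zeta^1\Bigr)^{\!\top}+s_*I
\]
is positive definite. Its iterates under $\Phi^T$ lie in $\mathcal V$ and converge to $V^1$. Hence $V^1\in\mathcal V$, and the $V^t$ form a cycle of $\Phi$.

Part (b) follows from the contraction and the continuity of $\Phi^k$. Every $V$ near $V^1$ equals $V(X)$ for some $X\in\mathcal B$ that differs from $X^1$ only by adding a fixed multiple of $V-V^1$ to the remainder. The contraction and the smoothness of $\Phi$ thus give stability. Finally, an automorphism that preserves types commutes with $\Psi$ and preserves $\mathcal B$. It therefore fixes $X^1$, which proves (c).
\end{proof}

The two conditions in the definition of robustness play different roles. The one on $J$ makes disturbances to freshness die out, even when they differ across agents of the same type. The one on $Q$ keeps large weights from amplifying correlated noise as it circulates. Both will hold in our construction because, at one point of the feedback loop, one group pays almost no attention to the other.

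\subsection{Discriminatory Equilibrium}\label{ss:discrimination}

The \emph{$n$-cube} is the graph on $\{0,1\}^n$ in which two vertices are linked if they differ in exactly one coordinate. Given positive integers $n$ and $L$ and a number $\mu>0$, we build the network $G(n,L,\mu)$ as follows. Its \emph{core} is an $n$-cube. Each core agent has $Ln$ \emph{villages} of her own. Each village is a $\lceil\mu n\rceil$-cube, joined to her by a single link. All links are two-way, and every agent also observes herself.

This network is connected, and its automorphisms act transitively on the core. Give the villagers type $0$. Give the two parity classes of the core types $1$ and $2$, in either order. Cubes have no triangles, two vertices of a cube have at most two common neighbors, and the remaining links lie on no cycle of the graph. Hence $G(n,L,\mu)$ is an $(A,n)$-network with
\[
A=\begin{pmatrix}\mu&0&0\\L&0&1\\L&1&0\end{pmatrix}.
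\]

In the reduced system, the villagers evolve on their own:
\begin{equation}\label{eq:village}
\zeta_0^+=\lambda\bigl[(1-2w)\zeta_0+w/\mu\bigr].
\end{equation}
At $(v_*,s_*)$ this is a contraction, and we call its fixed point $\zeta_0^*$. For the core, define
\[
p:=\frac1{L+1},\qquad c:=\frac{\lambda_*^2b_*w_*}{\mu},\qquad u_\ell:=\lambda_*b_*(\zeta_\ell-\zeta_0)\quad(\ell=1,2).
\]
Any $c>0$ can be obtained by the choice of $\mu$. We have $\bar\zeta_1=\zeta_0+p(\zeta_2-\zeta_0)$ and $\sum_mA_{1m}(\zeta_m-\bar\zeta_1)^2=(1-p)(\zeta_2-\zeta_0)^2$, and symmetrically for type $2$. Subtracting \eqref{eq:village} from $F_1$ and $F_2$ gives $u_1^+=f(u_2;v,s)$ and $u_2^+=f(u_1;v,s)$, where
\begin{equation}\label{eq:f}
f(u;v,s):=\frac{\lambda b}{\lambda_*b_*}(1-p)u^2+\lambda(1-2w)pu-\frac{\lambda w}{\lambda_*w_*}(1-\mu p)c.
\end{equation}
Write $f(u)=f(u;v_*,s_*)$. For fixed $c$, the coefficients of $f$ are within $O(p)$ of those of
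\[
f_c(u):=u^2-c.
\]

The matrices $J$ and $Q$ are block triangular. Their villager blocks are $\lambda_*(1-2w_*)$ and $1$, which meet the requirements of robustness because $\lambda_*<1$. Their core blocks are
\begin{equation}\label{eq:blocks}
\begin{pmatrix}0&f'(u_2)\\f'(u_1)&0\end{pmatrix}
\quad\text{and}\quad
\begin{pmatrix}0&\pi(u_2)\\\pi(u_1)&0\end{pmatrix},
\qquad\text{where }\pi(u):=p+\frac{(1-p)u}{\lambda_*b_*}.
\end{equation}
Note that $f'(u)$ and $\pi(u)$ are both $O(p)$ when $u=O(p)$.

\begin{thm}\label{thm:multiple}
Let $0<|\rho|\le1$ and $\sigma>0$.
\begin{enumerate}
\item[(i)] There is a connected undirected network, in which every agent observes herself, that has two stable discriminatory equilibria.
\item[(ii)] There are $N_0$ and $\bar d$ such that, for every $K\ge1$, some connected undirected network with $KN_0$ agents, each observing herself and at most $\bar d$ others, has at least $2^K$ stable equilibria.
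\end{enumerate}
\end{thm}
\begin{proof}
Choose $\mu$ so that $c=1$. The map $f_1$ exchanges $0$ and $-1$, and $(f_1\circ f_1)'(0)=0$. By the implicit function theorem, for large $L$ the map $f$ exchanges two points $u_1=O(p)$ and $u_2=-1+O(p)$. Together with $\zeta_0^*$, these define a fixed point of $F$. After taking absolute values, the blocks in \eqref{eq:blocks} have spectral radii $|f'(u_1)f'(u_2)|^{1/2}$ and $|\pi(u_1)\pi(u_2)|^{1/2}$. Both are $O(\sqrt p)$, so the fixed point is robust for large $L$.

Fix such an $L$. By Proposition \ref{prop:lift}, $G(n,L,\mu)$ has a stable equilibrium near this fixed point when $n$ is large. If $i$ has type $1$ and $i'$ has type $2$, then \eqref{eq:kappa} gives
\begin{equation}\label{eq:gap}
\frac n{s_*}(\kappa_{i'}-\kappa_i)=\frac{2p(u_2-u_1)}{\lambda_*b_*}+\frac{(1-p)(u_2^2-u_1^2)}{(\lambda_*b_*)^2}+O(1/n).
\end{equation}
The first two terms sum to $(\lambda_*b_*)^{-2}+O(p)$. Taking $L$ and then $n$ large makes \eqref{eq:gap} positive, so the equilibrium is discriminatory. Exchanging the labels of the parity classes gives a second stable equilibrium with the opposite ranking. This proves (i).

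For (ii), take $K$ copies of this network. Join each copy to the next by one link between two villagers, using no villager twice. Each of the $2^K$ ways of labeling the parity classes of the copies yields an $(A,n)$-network. The threshold for $n$ and the error in \eqref{eq:gap} do not depend on the network, so one value of $n$ works for all $K$ and all labelings. Each labeling gives a stable equilibrium, and these are distinct by \eqref{eq:gap}.
\end{proof}

The attention paid in equilibrium shows how the loop closes. Group 1 gives group 2 a total weight of about $-1/(\lambda_*b_*)$: it subtracts their stale estimates from those of the villagers. The size of the villages is chosen so that this makes group 1 about as fresh as the villagers. Group 2 then gains almost nothing from observing group 1, and gives it a weight near zero. The better-informed group is thus the one that gets ignored.

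\subsection{Cycles}

When the two groups are treated alike, their common freshness follows the quadratic map $f$. The quadratic family is well known to have attracting cycles of every period \citep[see][]{May}. Social learning inherits them.

\begin{thm}\label{thm:cycles}
Let $k\ge2$.
\begin{enumerate}
\item[(i)] For all $0<|\rho|\le1$ and $\sigma>0$, there is a connected undirected network, in which every agent observes herself, that has a stable cycle of period $k$.
\item[(ii)] There is $\bar\sigma_k>0$ such that, if $\sigma\le\bar\sigma_k$, the network can be chosen so that $\Phi^t(\sigma^2I)$ approaches this cycle. Thus learning that starts from private signals alone does not converge.
\end{enumerate}
\end{thm}
\begin{proof}
(i) We first recall why $0$ has least period $k$ under $f_c$ for some $c>0$. Let $P_k(c):=f_c^k(0)$, and let $c_k$ be the largest root of $P_k$ in $[0,2]$. Then $c_1=0$ and $c_2=1$. If $c_k>0$, then $P_{k+1}(c_k)=-c_k<0$, while $P_{k+1}(2)=2$. Hence $c_{k+1}>c_k$. It follows that $P_j(c_k)\ne0$ for $1\le j<k$.

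Choose $\mu$ so that $c=c_k$. Since $(f_c^k)'(0)=0$, for large $L$ the map $f$ has a cycle of distinct points $u^1,\dots,u^k$, with $u^t=f_c^{t-1}(0)+O(p)$. Setting $\zeta_0=\zeta_0^*$ and $u_1=u_2=u^t$ gives a cycle of $F$. Along it, the products of the absolute values of the blocks in \eqref{eq:blocks} have spectral radii $\prod_t|f'(u^t)|$ and $\prod_t|\pi(u^t)|$. Both are $O(p)$, because $u^1=O(p)$. So the cycle is robust for large $L$, and Proposition \ref{prop:lift} gives a stable cycle in $G(n,L,\mu)$ for large $n$. Under $V^t$, a type-$1$ agent pays total attention $\pi(u^t)+O(1/n)$ to type $2$. These $k$ numbers are distinct for large $n$, so the period is $k$.

(ii) Note that $\sigma^2I=V(0,\sigma^2,0,0)$. Let $(v_t,s_t)$ be the orbit of $(0,\sigma^2)$ under \eqref{eq:scalars}. Let $\zeta(0)=0$ and $\zeta(t+1)=F(\zeta(t);v_t,s_t)$. Both core types then have the same coordinate $u(t)$, with
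\[
u(0)=0,\qquad u(t+1)=f(u(t);v_t,s_t).
\]
The map $f_c^k$ fixes $0$ with derivative zero. Hence there is a closed interval $U$ around $0$ with the following property: any composition of $k$ quadratics whose coefficients are close enough to those of $f_c$ maps $U$ into itself with Lipschitz constant at most $1/2$.

Since $0\le g\le\sigma^4$, both $v_t$ and $v_*$ lie in $[0,\sigma^4]$. As $\sigma\to0$, the quantities $b(v_t)/b_*$, $w(v_t)$, $w_*$, and $s_t/\sigma^2$ therefore tend to one, uniformly in $t$ and $\rho$. So do the two fractions in \eqref{eq:f}. Take $\sigma$ below a threshold $\bar\sigma_k$, and then $L$ large. All the maps $f(\cdot\,;v_t,s_t)$ are then close enough to $f_c$, and $u^1\in U$. These maps converge to $f$ as $t\to\infty$, so
\[
|u(kt+k)-u^1|\le\tfrac12|u(kt)-u^1|+o(1).
\]
Thus $u(kt)\to u^1$. Similarly, \eqref{eq:village} gives $\zeta_0(t)\to\zeta_0^*$.

Let $\delta$ be as in Proposition \ref{prop:lift}. Choose a multiple $t_0$ of $k$ such that $(v_{t_0},s_{t_0},\zeta(t_0),0)$ is within $\delta/2$ of $\hat X^1$. Neither $\delta$ nor $t_0$ depends on $n$. Applying Lemma \ref{lem:step} $t_0$ times shows that $\Psi^{t_0}(0,\sigma^2,0,0)$ is within $O(1/n)$ of that point. For large $n$, Proposition \ref{prop:lift}(b) completes the proof.
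\end{proof}

These cycles are deterministic oscillations in the weights agents use, in an environment whose parameters never change. Neither they nor the equilibria of Theorem \ref{thm:multiple} depend on exact parameter values. Stability implies that the Jacobian of $\Phi^k$ has spectral radius below one. By the implicit function theorem, they survive small changes in $\rho$ and in the individual signal variances.

\section{Discussions}

\subsection{Welfare}

The two equilibria of Theorem \ref{thm:multiple} differ sharply in attention, but the gap in losses in \eqref{eq:gap} is only of order $1/n$. Agents further downstream can have much more at stake.

\begin{thm}\label{thm:welfare}
Let $0<|\rho|\le1$, $\sigma>0$, and $\varepsilon>0$. There is a directed network with two stable equilibria such that all but a fraction $\varepsilon$ of the agents have $\kappa_i\le\varepsilon$ in the first and $\kappa_i\ge v_*-\varepsilon$ in the second.
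\end{thm}
\begin{proof}
Start from the network of Theorem \ref{thm:multiple}(i), with $L$ large and $n\ge L$ large given $L$. With this order of choice, the constants below depend only on $\rho$ and $\sigma$. Fix a core agent $i$. Let $Y_1$ be the set of her $Ln$ villager neighbors, let $Y_2$ be the set of her $n$ neighbors in the other parity class, and let $Y_3=Y_1\cup Y_2$.

For $m=1,2,3$, add $h:=Ln^2$ \emph{relays} of kind $m$, each with neighborhood $Y_m$. Then add an \emph{audience}, each of whose members observes exactly the $3h$ relays. Make the audience at least a fraction $1-\varepsilon$ of all agents. The original agents' block of $V$ evolves as before, and all of $\Phi^2(V)$ is a smooth function of that block. Both equilibria therefore extend to stable equilibria of the larger network. Call the one in which $i$ has type $1$ the first.

Consider either equilibrium. Let $r_m$ be the error in the social estimate of a kind-$m$ relay, and let $\kappa_m$ be its variance. The automorphisms of the original network that fix $i$ preserve types and act transitively on $Y_1$ and on $Y_2$. By Proposition \ref{prop:lift}(c), each relay's weights are constant on each of these sets. Hence
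\[
r_3=(1-q)r_1+qr_2
\]
for some number $q$. The proofs of \eqref{eq:q} and \eqref{eq:kappa} use only that a neighborhood has size of order $n$, so they apply to the relays. As $n\to\infty$, they give $\kappa_m\to v_*$, and they give $q\to\pi(u_2)$ in the first equilibrium and $q\to\pi(u_1)$ in the second. Therefore
\[
q=-\frac1{\lambda_*b_*}+O(1/L)\ \text{ in the first equilibrium},\qquad q=O(1/L)\ \text{ in the second}.
\]
Let $D:=\Var(r_2-r_1)$. The weights in $r_2-r_1$ sum to zero, so \eqref{eq:coordinates} gives $nD\to s_*(1+1/L)$. By \eqref{eq:foc}, $r_3$ is uncorrelated with $r_2-r_1$. Thus $\kappa_1=\kappa_3+q^2D$ and $\kappa_2=\kappa_3+(1-q)^2D$.

A member of the audience optimally spreads a total weight $\alpha_m$ evenly over kind $m$. Put
\[
\beta_m:=\alpha_mb(\kappa_m),\qquad B:=\beta_1+\beta_2+\beta_3,\qquad H:=(1-q)\beta_2-q\beta_1.
\]
By \eqref{eq:error}, the error of her social estimate has variance
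\begin{equation}\label{eq:audience}
B^2(1+\rho^2\kappa_3)+H^2\rho^2D+\frac{\sigma^2}h\sum_m\alpha_m^2w(\kappa_m)^2.
\end{equation}
The constraint $\sum_m\alpha_m=1$ reads $\sum_m\beta_m(\sigma^2+1+\rho^2\kappa_m)=\sigma^2$, that is,
\begin{equation}\label{eq:constraint}
B(\sigma^2+1+\rho^2\kappa_3)+\rho^2D\bigl[(1-q)H+q\beta_1\bigr]=\sigma^2.
\end{equation}

In the first equilibrium, $q$ and $1-q$ are bounded away from zero. She can satisfy \eqref{eq:constraint} with $B=H=0$ and $\beta_1=\sigma^2/(\rho^2Dq)$. All $\alpha_m$ are then $O(n)$, and \eqref{eq:audience} is $O(n^2/h)=O(1/L)$.

In the second equilibrium, her optimal weights make \eqref{eq:audience} at most $\sigma^2$, since she could copy a single relay. Hence $H=O(\sqrt n)$ and $\beta_1=O(n\sqrt L)$. The second term of \eqref{eq:constraint} is then $O(n^{-1/2}+L^{-1/2})$, so $B=b_*+O(L^{-1/2})$. It follows that \eqref{eq:audience} is at least
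\[
b_*^2(1+\rho^2v_*)-O(L^{-1/2})=v_*-O(L^{-1/2}).
\]
Taking $L$ large proves the theorem.
\end{proof}

Relays who combine two sources rely less on their own signals than a comparison with the single-source relays would predict, or more if one source gets a negative weight. This discrepancy lets the audience separate news from inherited error. It vanishes when one of the two sources is ignored, which is what happens in the second equilibrium.

The resulting ratio of losses has no upper bound. If $\rho=1$, the equation $v_*=b_*^2(1+v_*)$ forces $v_*\to\infty$ as $\sigma\to\infty$. The audience's loss is at most $1+\varepsilon$ in the first equilibrium, and at least $\frac12\min\{\sigma^2,1+v_*-\varepsilon\}$ in the second.

\subsection{Aggregation in Undirected Networks}

The audience in Theorem \ref{thm:welfare} is observed by no one. Could some equilibrium deliver equally good aggregation when all links are two-way? The answer is no, however large or asymmetric the network is.

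\begin{thm}\label{thm:floor}
In every undirected network, every agent's aggregation error satisfies
\[
\kappa_i\ge\underline\kappa:=\frac{\sigma^4}{(1+\sigma^2)^2+\rho^2\sigma^2}.
\]
This holds in every equilibrium, and at every date $t\ge3$ from any initial covariance matrix at date $0$.
\end{thm}
\begin{proof}
Fix an agent $i$ and a date $t\ge2$, and let
\[
Z:=\rho e_{i,t-1}-(1+\sigma^2)\nu_t.
\]
Every $j\in N_i$ observes $i$. Writing $\kappa_j$ for $j$'s aggregation error at date $t$, we thus have $\Cov(r_{j,t},e_{i,t-1})=\kappa_j$ by \eqref{eq:foc}. Then \eqref{eq:error} gives
\[
\Cov(e_{j,t},Z)=b(\kappa_j)\bigl(\rho^2\kappa_j+1+\sigma^2\bigr)=\sigma^2\qquad\text{for all }j\in N_i.
\]
Since $i$'s weights sum to one, $\Cov(r_{i,t+1},Z)=\sigma^2$ as well. Moreover, $\Var(e_{i,t-1})\le\sigma^2$, so $\Var(Z)\le\rho^2\sigma^2+(1+\sigma^2)^2$. The Cauchy--Schwarz inequality now yields
\[
\Var(r_{i,t+1})\ge\sigma^4/\Var(Z)\ge\underline\kappa.\qedhere
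\]
\end{proof}

In an undirected network, all of an agent's neighbors have a source in common, namely the agent herself. With equally precise signals, their optimal use of that source leaves the same component in all their errors, and no comparison among them can remove it. The constant is asymptotically sharp: the undirected networks of Section \ref{ss:discrimination} have aggregation errors $v_*+O(1/n)$, and $v_*/\underline\kappa\to1$ as $\sigma\to0$ or $\rho\to0$. Like the rest of the paper, the bound concerns one period of memory. We do not know whether it holds when agents observe longer histories.

\newpage
\end{document}
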